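\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sz}[1]{\|#1\|}

\title{Extremal graphs for large odd wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd wheel $W_{2k+1}$ is the join of a vertex and a cycle of length $2k$. Yuan determined its Tur\'an number when $n$ is sufficiently large in terms of $k$, and DeBiasio and Wimbish asked for the asymptotic value when $k$ is linear in $n$. For every sufficiently large $k$ we find the exact value for all $n$. If $n\geq 2k$, then
\[
\ex(n,W_{2k+1})=\max\left\{\left\lfloor\frac{(2k-1)n}{2}\right\rfloor,\ \left\lfloor\frac{(2n+k-1)^2}{16}\right\rfloor+1\right\},
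\]
except when $2n=7k-3$, where the value is smaller by one. Outside this exceptional case we also determine all extremal graphs. It follows that Yuan's formula holds for all $k\geq 3$ and $n\geq Ck$, where $C$ is an absolute constant.
\end{abstract}

\section{Introduction}

A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$. The \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free graph of order $n$, and the graphs attaining it are called \emph{extremal}. Exact results on $\ex(n,F)$ usually require $n$ to be very large compared with $F$. This paper treats a family of forbidden graphs for which that requirement can be removed.

We write $C_m$ and $P_m$ for the cycle and the path on $m$ vertices. The \emph{wheel} $W_m$ is the join of $C_{m-1}$ and one further vertex, and it is called odd or even according to the parity of $m$. Even wheels are $4$-chromatic and have a critical edge, so a theorem of Simonovits \cite{Sim} gives $\ex(n,W_{2k})=\lfloor n^2/3\rfloor$ for large $n$. Dzido \cite{Dz} showed that a lower bound on $n$ which is linear in $k$ suffices.

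Odd wheels have no critical edge. Dzido and Jastrz\k{e}bski \cite{DJ} settled the cases $W_5$ and $W_7$ for all $n$, and gave a general lower bound. Put
\[
f_a(n,k)=a(n-a)+\left\lfloor\frac{(k-1)a}{2}\right\rfloor+1,\qquad f(n,k)=\max_{0\leq a\leq n}f_a(n,k).
\]
For $n\geq 2k$ we have $f(n,k)=\lfloor(2n+k-1)^2/16\rfloor+1$ (see Proposition~\ref{prop:f}). Yuan proved the following by progressive induction.

\begin{theorem}[Yuan \cite{Yuan}]\label{thm:yuan}
For each $k\geq 3$ there is an $n_0(k)$ such that $\ex(n,W_{2k+1})=f(n,k)$ for all $n\geq n_0(k)$.
\end{theorem}

No bound on $n_0(k)$ is given in \cite{Yuan}. Recently DeBiasio and Wimbish \cite{DW} determined asymptotically the minimum degree that forces $W_{2k+1}$, for all $k<n/2$. They asked \cite[Section 1.3]{DW} for an extension of the asymptotic form of Theorem~\ref{thm:yuan} to the case where $k$ is linear in $n$. Their threshold is about $n/2+k/2$ when $n>3k$. It does not determine the Tur\'an number, as Yuan's extremal graphs have minimum degree only about $n/2+k/4$.

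Our main result answers their question exactly. Let
\[
h(n,k)=\max\left\{\left\lfloor\frac{(2k-1)n}{2}\right\rfloor,\ f(n,k)\right\},
\]
and let $\mathcal K_n^k$ be Yuan's family of graphs, which is described in Section~\ref{sec:extremal}.

\begin{theorem}\label{thm:main}
There is a $k_0$ such that for all $k\geq k_0$ and all $n\geq 2k$,
\[
\ex(n,W_{2k+1})=
\begin{cases}
h(n,k) & \text{if } 2n\neq 7k-3;\\
h(n,k)-1=(2k-1)^2 & \text{if } 2n=7k-3.
\end{cases}
\]
If $2n\neq 7k-3$, then the extremal graphs are exactly the $n$-vertex graphs with $h(n,k)$ edges which have maximum degree at most $2k-1$ or belong to $\mathcal K_n^k$.
\end{theorem}

For $n<2k$ the Tur\'an number is trivially $\binom n2$. The two terms in $h(n,k)$ cross at $n=(3/2+\sqrt2+o(1))k$. Since
\[
(2n+k-1)^2-8(2k-1)n=4n(n-3k+1)+(k-1)^2,
\]
we have $h(n,k)=f(n,k)$ for $n\geq 3k-1$. This gives part (a) of the next corollary. Part (b) follows by using Theorem~\ref{thm:yuan} for the finitely many $k<k_0$.

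\begin{corollary}
{\rm (a)} For $k\geq k_0$ we have $\ex(n,W_{2k+1})=f(n,k)$ whenever $n>(7k-3)/2$. For odd $k$ this bound on $n$ is best possible.

{\rm (b)} There is an absolute constant $C$ such that $\ex(n,W_{2k+1})=f(n,k)$ for all $k\geq 3$ and $n\geq Ck$.
\end{corollary}

The proof uses the regularity lemma, and we do not estimate $k_0$ or $C$. As in Erd\H{o}s's proof of Tur\'an's theorem \cite{Er}, we bound the degrees inside the neighbourhood of a vertex of maximum degree. Neighbourhoods are described by a fractional form of \L uczak's method of connected matchings \cite{Lu,FL}, which is also used in \cite{DW}. When a neighbourhood falls apart, we move to the neighbourhood of one of its vertices. This idea appears in \cite{DW} as well, under the stronger degree assumption made there.

Section 2 describes the extremal graphs and proves the lower bounds. Section 3 collects the lemmas, and Section 4 contains the proof of Theorem~\ref{thm:main}.

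\section{Extremal graphs for odd wheels}\label{sec:extremal}

We write $N(u)$ for the neighbourhood of a vertex $u$, and $e(X)$ for the number of edges inside a set $X$. A graph is $W_{2k+1}$-free if and only if no neighbourhood contains $C_{2k}$. Call $a$ \emph{optimal} for $n$ if $f_a(n,k)=f(n,k)$.

\begin{proposition}\label{prop:f}
Let $k\geq 3$, $n\geq 2k$ and $\gamma=(2n+k-1)/4$. Then $f(n,k)=\lfloor\gamma^2\rfloor+1$, and every optimal $a$ satisfies $|a-\gamma|<1$. Moreover, $2k-1$ is the only optimal value if and only if $2n=7k-3$.
\end{proposition}

\begin{proof}
We have $f_a(n,k)=\gamma^2+1-\ell(a)$, where $\ell(a)=(a-\gamma)^2$ if $(k-1)a$ is even and $\ell(a)=(a-\gamma)^2+1/2$ otherwise.

If $k$ is odd, then $2\gamma$ is an integer. Either $\gamma$ is the only optimal value, with $\ell=0$, or the optimal values are $\gamma\pm1/2$, with $\ell=1/4$.

If $k$ is even, then the integer nearest to $\gamma$ is at distance $1/4$. If this integer is even, it is the only optimal value, with $\ell=1/16$. If it is odd, it ties with the even integer at distance $3/4$, and $\ell=9/16$. All three assertions follow.
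\end{proof}

We use the standard fact that for $m>r\geq 0$ there is a graph of order $m$ with maximum degree at most $r$ and $\lfloor rm/2\rfloor$ edges. Let $\mathcal U_a^k$ be the set of $P_{2k-1}$-free graphs of order $a$ with maximum degree at most $k-1$ and $\lfloor(k-1)a/2\rfloor$ edges. The case $a\geq 2k$ of the next proposition is in \cite{Yuan}.

\begin{proposition}\label{prop:U}
Let $a\geq k\geq 3$. Then $\mathcal U_a^k$ is empty if and only if $a=2k-1$.
\end{proposition}

\begin{proof}
Let $a\neq 2k-1$. If $a\not\equiv-1\pmod k$, write $a$ as a sum of terms equal to $k$ and one term in $[k,2k-2]$. Otherwise write it as a sum of terms equal to $k$ and the two terms $k+1$ and $2k-2$. For at most one term $m$ is $(k-1)m$ odd. So the disjoint union of the graphs given by the fact above, with $r=k-1$, lies in $\mathcal U_a^k$.

In a graph from $\mathcal U_{2k-1}^k$ all degrees would be $k-1$, except possibly one equal to $k-2$. After adding a dominating vertex, P\'osa's theorem (Theorem~\ref{thm:posa} below) gives a Hamilton cycle. So the graph contains $P_{2k-1}$, a contradiction.
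\end{proof}

Following \cite{Yuan}, let $\mathcal K_n^k$ consist of the following graphs. Take a complete bipartite graph of order $n$ with classes $A$ and $B$, where $|A|$ is optimal. Add a member of $\mathcal U_{|A|}^k$ inside $A$, and one edge inside $B$.

These graphs have $f(n,k)$ edges and are $W_{2k+1}$-free. Indeed, a cycle in the neighbourhood of a vertex of $A$ has at most $k-1$ vertices in $A$ and at most one edge in $B$, so its length is at most $2k-1$. A copy of $C_{2k}$ in the neighbourhood of a vertex of $B$ has at most one vertex in $B$, so it would give a $P_{2k-1}$ in $A$.

\begin{proposition}\label{prop:lower}
Let $k\geq 5$ and $n\geq 2k$. If $2n\neq 7k-3$, then $\ex(n,W_{2k+1})\geq h(n,k)$. If $2n=7k-3$, then $\mathcal K_n^k$ is empty and
\[
\ex(n,W_{2k+1})\geq h(n,k)-1=(2k-1)^2>(2k-1)n/2.
\]
\end{proposition}

\begin{proof}
Graphs of maximum degree at most $2k-1$ are $W_{2k+1}$-free, which gives the lower bound $\lfloor(2k-1)n/2\rfloor$. By Proposition~\ref{prop:f}, every optimal $a$ satisfies $k\leq a\leq n-2$. By Propositions~\ref{prop:f} and~\ref{prop:U}, $\mathcal K_n^k$ is therefore empty exactly when $2n=7k-3$.

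In that case $f(n,k)=(2k-1)^2+1$ and $n<4k-2$. Join a $(k-1)$-regular graph on a set $A$ of $2k-1$ vertices to an independent set $B$ of $n-2k+1$ vertices. This graph has $f(n,k)-1$ edges. The vertices of $B$ have degree $2k-1$, and those of $A$ are checked as above, so it is $W_{2k+1}$-free.
\end{proof}

\section{Lemmas for Theorem~\ref{thm:main}}

\subsection{Decomposition of $C_{2k}$-free graphs}

We need the following property of regular pairs.

\begin{lemma}[Benevides and Skokan \cite{BeS}; see also \cite{FL}]\label{lem:pair}
Let $0<\beta<1$ and $0<\epsilon<\beta/100$, and let $m$ be sufficiently large. Let $(V_1,V_2)$ be an $\epsilon$-regular pair of density at least $\beta/4$ with $|V_1|=|V_2|=m$. If $v_1\in V_1$ and $v_2\in V_2$ have degree at least $\beta m/5$ in the pair, then the pair contains a $v_1v_2$-path of length $2\ell+1$ for every $1\leq\ell\leq(1-5\epsilon/\beta)m$.
\end{lemma}

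\begin{lemma}\label{lem:pieces}
Let $\eta>0$ and $L\geq 1$, and let $k$ be sufficiently large. Let $F$ be a $C_{2k}$-free graph with $k/2\leq|V(F)|\leq Lk$. Then all but at most $\eta k$ vertices of $F$ can be partitioned into non-empty sets, called \emph{pieces}, so that each piece $K$ has a partition $K=S\cup H\cup I$ with the following properties.
\begin{itemize}
\item[\rm(i)] $2|S|+|H|\leq(2+\eta)k$.
\item[\rm(ii)] Each vertex of $S$ has at most $\eta k$ neighbours outside $K$, each vertex of $H$ has at most $\eta k$ neighbours outside $S\cup H$, and each vertex of $I$ has at most $\eta k$ neighbours outside $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\epsilon\ll\beta\ll\eta,1/L$. The degree form of the regularity lemma \cite{KS} gives an exceptional set of at most $\epsilon Lk$ vertices, a partition of the other vertices into $r=O_\epsilon(1)$ clusters of equal size $m$, and a spanning subgraph $F'$ of $F$, as follows. Each vertex loses at most $(\beta+\epsilon)Lk$ edges in passing to $F'$. In $F'$ the clusters are independent, and every pair of clusters is $\epsilon$-regular with density $0$ or more than $\beta$.

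Let $\Gamma$ be a component of the reduced graph, whose edges are the pairs of positive density. The corresponding piece $K$ is the union of the clusters of $\Gamma$. Form the bipartite graph with two vertices $i',i''$ for each $i\in V(\Gamma)$ and two edges $i'j'',j'i''$ for each $ij\in E(\Gamma)$. Let $\mu$ be its matching number. By K\H{o}nig's theorem it has a vertex cover of size $\mu$. Let $\phi(i)$ be the number of vertices of $\{i',i''\}$ in this cover, so that $\phi(i)+\phi(j)\geq 2$ for $ij\in E(\Gamma)$. Let $S$, $H$ and $I$ be the unions of the clusters with $\phi=2$, $1$ and $0$, respectively. Then (ii) holds and $2|S|+|H|=\mu m$.

Suppose that $\mu m>(2+\eta)k$. Split each cluster of $\Gamma$ into two halves of size $m'=\lfloor m/2\rfloor$, and join two halves when their clusters are adjacent. This graph is connected and has a matching of size $\mu$. Its edges are $3\epsilon$-regular pairs of density at least $\beta/2$. Extend the matching to a spanning tree. Traversing every edge of the tree twice gives a closed walk of even length at most $4r$. By regularity, $F'$ has a cycle following this walk in which every vertex lying in a matched half has at least $\beta m'/4$ neighbours in the partner half.

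In each matched pair select one edge of this cycle. Delete boundedly many vertices from the pair, so that it stays balanced and meets the cycle only in the ends of the selected edge. By Lemma~\ref{lem:pair}, we may replace that edge by a path of any odd length up to $(1-\beta)m+2$. We obtain cycles of all even lengths between $4r$ and $(1-\beta)\mu m$. One of them is $C_{2k}$, a contradiction.
\end{proof}

\subsection{Other lemmas}

We use three classical theorems.

\begin{theorem}[P\'osa \cite{Po}]\label{thm:posa}
A graph of order $m\geq 3$ is Hamiltonian if, for every $1\leq i<m/2$, it has fewer than $i$ vertices of degree at most $i$.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Gallai \cite{EG}]\label{thm:EG}
For $\ell\geq 2$ we have $\ex(n,P_\ell)\leq(\ell-2)n/2$.
\end{theorem}

\begin{theorem}[Bondy and Simonovits \cite{BoS}]\label{thm:BS}
For $k\geq 2$ we have $\ex(n,C_{2k})\leq 100kn^{1+1/k}$.
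\end{theorem}

A \emph{linear forest} will mean a union of disjoint paths, each with at least one edge.

\begin{lemma}\label{lem:close}
Let $0\leq j\leq k-2$, and let $X$ and $Y$ be disjoint subsets of a neighbourhood in $G$, with $|X|=k-j$. Suppose that $X$ is covered by disjoint paths in $G[X\cup Y]$, single vertices being allowed, whose ends all lie in $X$. Suppose that together these paths have no edge inside $X$ and exactly $2j$ edges inside $Y$. If every two ends have at least $k+j$ common neighbours in $Y$, then $G$ contains $W_{2k+1}$.
\end{lemma}

\begin{proof}
If there are $p$ paths, they use $(k-j-p)+2j=k+j-p$ vertices of $Y$. So we can link them cyclically through $p$ further vertices of $Y$, chosen greedily. The resulting cycle has $(k-j)+(k+j)=2k$ vertices.
\end{proof}

\begin{lemma}\label{lem:count}
Let $k\geq 3$, and let $G$ be a $W_{2k+1}$-free graph of order $n$ with $e(G)\geq f(n,k)$. Let $V(G)=A\cup B$ be a partition with $|B|\geq k+1$, and let $M$ be the number of non-adjacent pairs in $A\times B$. Suppose that
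\begin{equation}\label{eq:tau}
2e(A)\leq(k-1-\tau)|A|+M
\end{equation}
for some $\tau\geq 0$. Then $2e(B)>\tau|A|$. If moreover $e(B)\leq 1$, then $G\in\mathcal K_n^k$.
\end{lemma}

\begin{proof}
We have
\[
2|A||B|+(k-1)|A|+1\leq 2f_{|A|}(n,k)\leq 2e(G)=2|A||B|-2M+2e(A)+2e(B).
\]
Together with \eqref{eq:tau} this gives $2e(B)\geq\tau|A|+M+1$.

Now let $e(B)\leq 1$. Then $e(B)=1$ and $M\leq 1$, so at least $k$ vertices of $B$ are adjacent to all of $A$. Hence no vertex of $A$ has $k$ neighbours in $A$, and $e(G)\leq f_{|A|}(n,k)-M$. It follows that $M=0$, that $|A|$ is optimal, and that $e(A)=\lfloor(k-1)|A|/2\rfloor$. Finally, a $P_{2k-1}$ in $A$ would form a $W_{2k+1}$ with the edge in $B$. Thus $G\in\mathcal K_n^k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The theorem reduces to the following statement.

\begin{proposition}\label{prop:main}
Let $k$ be sufficiently large and $n>2k$. Let $G$ be a $W_{2k+1}$-free graph of order $n$ with $e(G)\geq h(n,k)$ and $\delta(G)\geq h(n,k)-h(n-1,k)$. Then $\Delta(G)\leq 2k-1$ or $G\in\mathcal K_n^k$.
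\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:main}]
We show by induction on $n\geq 2k$ that every $W_{2k+1}$-free graph $G$ of order $n$ with $e(G)\geq h(n,k)$ has $\Delta(G)\leq 2k-1$ or lies in $\mathcal K_n^k$. Either conclusion forces $e(G)=h(n,k)$. The case $n=2k$ is trivial. For $n>2k$ the induction hypothesis gives $e(G-u)\leq h(n-1,k)$ for every vertex $u$, so Proposition~\ref{prop:main} applies. The theorem now follows from Proposition~\ref{prop:lower}, which also shows that neither conclusion is possible when $2n=7k-3$.
\end{proof}

Suppose that Proposition~\ref{prop:main} is false. Then there is a sequence of counterexamples $G$ with $k\to\infty$ and $n/k\to\nu\in[2,\infty]$. Put
\[
\nu_0=\tfrac32+\sqrt2=2.914\ldots,
\]
the larger root of $(\nu+1/2)^2=4\nu$. If $a$ is optimal for $n-1$, then Proposition~\ref{prop:f} gives $f(n,k)-f(n-1,k)\geq a>n/2+(k-7)/4$. The other term of $h$ increases by at least $k-1$ from $n-1$ to $n$. If $\nu>\nu_0$, then eventually $h(n-1,k)=f(n-1,k)$. So we may assume that
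\begin{equation}\label{eq:mindeg}
\delta(G)\geq k-1,\qquad\text{and}\qquad\delta(G)\geq\frac n2+\frac{k-7}{4}\quad\text{if }\nu>\nu_0.
\end{equation}

\subsection{The case $\nu=\infty$}

Here $k=o(n)$. Also $kn^{1/k}=o(n)$, as one sees by treating $k\leq n^{1/3}$ and $k>n^{1/3}$ separately. By Theorem~\ref{thm:BS}, every neighbourhood spans $o(n^2)$ edges.

Let $A_0$ be the neighbourhood of some vertex, and let $B_0$ be its complement. Since $\delta(G)\geq n/2$, we have $|B_0|\leq n/2$, and at least $|A_0|n/2-o(n^2)$ edges join $A_0$ to $B_0$. So both sets have size $n/2+o(n)$, and all but $o(n^2)$ pairs between them are edges. Hence $|N(w)\cap A_0|\,|N(w)\cap B_0|=o(n^2)$, uniformly over all vertices $w$.

Put $w$ in $A$ if $|N(w)\cap A_0|\leq|N(w)\cap B_0|$, and in $B$ otherwise. A vertex of $A$ has $o(n)$ neighbours in $A_0$, so it is adjacent to all but $o(n)$ vertices of $B_0$. The symmetric statement holds for $B$. It follows that $A$ differs from $A_0$ in $o(n)$ vertices. Thus $A$ and $B$ have size $n/2+o(n)$, and every vertex is adjacent to all but $o(n)$ vertices of the opposite class.

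Let $X(w)$ be the set of neighbours of $w$ in its own class. Lemma~\ref{lem:close} with $j=0$ shows that $|X(w)|\leq k-1$. Let $Z(w)$ consist of the vertices of the opposite class which are non-adjacent to $w$, or are non-adjacent to more than $k/20$ vertices of $X(w)$. Define
\[
\tau(w)=k-1-|X(w)|+\frac{|Z(w)|}{21}\geq 0.
\]
Let $M$ be the number of non-adjacent pairs in $A\times B$. Each vertex lies in fewer than $k$ of the sets $X(w)$, so $\sum_{w\in A}|Z(w)|\leq M+(20/k)kM=21M$. Therefore
\begin{equation}\label{eq:sumtau}
\sum_{w\in A}\tau(w)\leq(k-1)|A|-2e(A)+M,
\end{equation}
and the same holds for $B$. Since $e(G)\geq f(n,k)\geq n^2/4+(k-1)n/4$, adding the two bounds gives
\[
\sum_{w\in V(G)}\tau(w)\leq(k-1)n-2\bigl(e(G)-|A||B|\bigr)\leq\frac{(k-1)n}{2}.
\]
Choose $w$ with $\tau=\tau(w)$ minimum. By symmetry let $w\in A$. Then $\tau\leq(k-1)/2$, and \eqref{eq:sumtau} implies \eqref{eq:tau}. Put $X=X(w)$, $Y=B\setminus Z(w)$ and $j=k-|X|$. We have $1\leq j\leq\tau+1\leq(k+1)/2$ and $|Z(w)|\leq 21\tau=o(n)$.

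\begin{claim}\label{cl:forest}
$G[Y]$ contains no linear forest with $2j$ edges and at most $k/5$ components.
\end{claim}

\begin{proof}
Each vertex of $Y$ has at least $(k-1)/2-k/20\geq 2k/5$ neighbours in $X$. So the ends of such a forest can be joined to distinct vertices of $X$. Regard the other vertices of $X$ as one-vertex paths. Every two vertices of $X$ have $n/2-o(n)$ common neighbours in $Y$, so Lemma~\ref{lem:close} gives a $W_{2k+1}$.
\end{proof}

If $\tau=0$, then $j=1$ and $Y=B$. Any two edges form a linear forest, so $e(B)\leq 1$. Lemma~\ref{lem:count} gives $G\in\mathcal K_n^k$, a contradiction. Hence $\tau\geq 1/21$, and so $j\leq 22\tau$.

If $j\leq k/10$, then $G[Y]$ has no matching of size $2j$, so it has a vertex cover of size at most $4j$. Thus $e(B)\leq k(4j+21\tau)=o(\tau n)$.

If $j>k/10$, then $\tau>k/10-1$. As $6\lfloor k/5\rfloor\geq 2j$, Claim~\ref{cl:forest} shows that $G[Y]$ does not contain $\lfloor k/5\rfloor$ disjoint copies of $P_7$. So it can be made $P_7$-free by deleting at most $2k$ vertices. By Theorem~\ref{thm:EG}, $e(B)\leq k(2k+21\tau)+3n=o(\tau n)$.

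In both cases this contradicts the inequality $2e(B)>\tau|A|$ of Lemma~\ref{lem:count}.

\subsection{The case $\nu<\infty$}

To avoid repeatedly passing to subsequences, we take limits along a fixed non-principal ultrafilter. A vertex or a set now means a choice of one in each graph of the sequence, and a statement about $G$ is asserted for a set of indices in the ultrafilter. Write
\[
\sz{X}=\lim|X|/k,\qquad d(w)=\sz{N(w)},\qquad d(w,X)=\sz{N(w)\cap X}.
\]
We call $\sz X$ the \emph{weight} of $X$. A set of weight $0$ is \emph{null}, and ``almost all'' means all outside a null set. A bound on $d(w,X)$ that holds for every $w$ in some set holds uniformly, since we may choose the worst vertex in each graph. So such bounds can be summed.

Put $\delta=1$ if $\nu\leq\nu_0$, and $\delta=\nu/2+1/4$ if $\nu>\nu_0$. By \eqref{eq:mindeg}, $d(w)\geq\delta\geq 1$ for every $w$. As $e(G)\geq h(n,k)$, we have
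\begin{equation}\label{eq:sigma}
\sigma:=\lim\frac{2e(G)}{k^2}\geq\max\left\{2\nu,\ \tfrac12\left(\nu+\tfrac12\right)^2\right\}.
\end{equation}
For any two vertices $u$ and $w$,
\begin{equation}\label{eq:codeg}
d(w,N(u))\geq d(w)+d(u)-\nu\geq\alpha(u),\qquad\text{where }\alpha(u)=\delta+d(u)-\nu.
\end{equation}

Apply Lemma~\ref{lem:pieces} to every neighbourhood, with $L=\nu+1$ and with $\eta$ tending slowly to $0$. Call a piece \emph{large} if its weight exceeds $2$. If $\alpha(u)>0$, then the lemma and \eqref{eq:codeg} give the following.
\begin{itemize}
\item[(P1)] If $K$ is a piece of $N(u)$ and $w\in K$, then $d(w,N(u)\setminus K)=0$. Hence $\sz K\geq\alpha(u)$. In particular there are boundedly many pieces, and they cover almost all of $N(u)$.
\item[(P2)] If $K=S\cup H\cup I$ is a large piece of $N(u)$ and $s=\sz S$, then
\[
\sz{S\cup H}\leq 2-s,\qquad\sz I\geq\sz K-2+s>0,\qquad\alpha(u)\leq s\leq 1.
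\]
Each $w\in I$ has $d(w,N(u)\setminus S)=0$, and each $w\in H$ has $d(w,N(u)\setminus(S\cup H))=0$.
\end{itemize}
We shall use these only when $\nu>\nu_0$ or $d(u)>2$, and in both situations $\alpha(u)>0$.

Fix a vertex $v$ of maximum degree, and put
\[
N=N(v),\quad R=V(G)\setminus N,\quad\Delta=\sz N,\quad\rho=\sz R=\nu-\Delta,\quad\alpha=\alpha(v)=\delta-\rho.
\]
Since $\sigma\leq\nu\Delta$, inequality \eqref{eq:sigma} gives $\Delta\geq 2$ and $\Delta>(\nu+1)/2$.

\begin{claim}\label{cl:Delta}
$\Delta>2$.
\end{claim}

\begin{proof}
Suppose that $\Delta=2$. Then $\sigma=2\nu$, so $\nu\leq\nu_0$ and $d(w)=2$ for almost all $w$. As $G$ is a counterexample, $N$ has a subset $N'$ of exactly $2k$ vertices. Every $w$ satisfies $d(w,N')\geq 3-\nu>0.08$, and almost every $w$ satisfies $d(w,N')\geq 4-\nu>1$. Thus $G[N']$ has minimum degree at least $0.08k$, and only $o(k)$ vertices of degree less than $k$. By Theorem~\ref{thm:posa} it is Hamiltonian, so $G$ contains $W_{2k+1}$.
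\end{proof}

The next two claims show that $N$ does not fall into several pieces.

\begin{claim}\label{cl:key}
If $\nu>\nu_0$ and $N$ has at least two pieces, then every vertex $u$ in a piece of $N$ satisfies $d(u)\leq\max\{2,\rho+1\}$.
\end{claim}

\begin{proof}
Here $2\delta-\nu=1/2$ and $\alpha=\Delta-\nu/2+1/4>3/4$. Every vertex $x$ has $\alpha(x)\geq 1/2$. So in a large piece of $N(x)$, a vertex $w$ outside the part $S$ has $d(w,N(x))\leq 3/2$ by (P2). Consequently:
\begin{itemize}
\item[(P3)] In a large piece of any neighbourhood $N(x)$, a set whose vertices $w$ all satisfy $d(w,N(x))>3/2$ has weight at most $1$.
\end{itemize}

Suppose that $u$ lies in a piece $C$ of $N$ and that $d(u)>\max\{2,\rho+1\}$. Let $C^*$ be the union of the other pieces of $N$. A vertex of $C^*$ has almost no neighbours in $C$, so $\sz C\leq\nu-\delta=\delta-1/2$. Each vertex of $C$ has almost all its neighbours in $C\cup R$.

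Let $X$ be the set of vertices of $C$ that lie in pieces of $N(u)$. Then almost all of $N(u)$ lies in $X\cup R$, and $\sz X\geq d(u)-\rho>1$. For every $w\in X$,
\begin{equation}\label{eq:X}
d(w,N(u))\geq\delta+d(u)-\sz C-\rho>\delta+1-\sz C\geq\tfrac32.
\end{equation}

We first show that \emph{$X$ lies in a single piece $P$ of $N(u)$, and the union $Q$ of the other pieces of $N(u)$ has weight at most $5/4$.}

\medskip
\noindent{\bf Case 1.} $C$ is not large. Take $w\in X$, and let $P$ be the piece of $N(u)$ containing it. The non-neighbours of $w$ in $C\cup R$ have weight at most $\sz C+\rho-\delta\leq 2-\alpha<5/4$. They include almost all of $Q$, so $\sz Q<5/4$. By \eqref{eq:X}, every piece meeting $X$ has weight more than $3/2$. Hence $X\subseteq P$.

\medskip
\noindent{\bf Case 2.} $C=S\cup H\cup I$ is large. By (P2), every $w\in C\setminus S$ has $d(w,N)\leq 2-\alpha<5/4$. So its non-neighbours in $R$ have weight less than $\rho-\delta+5/4<1/2$. Since $\sz X>1\geq\sz S$, some piece $P$ of $N(u)$ meets $X\setminus S$. For this $P$ we get $\sz{Q\cap R}<1/2$.

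Suppose that another piece $P'$ meets $X$. As $\sz{P'\cap R}<1/2$, inequality \eqref{eq:X} gives $d(w,P'\cap X)>1$ for all $w\in P'\cap X$. Vertices of $I$ have $d(w,N)\leq 1$, so $P'\cap X$ is a subset of $S\cup H$ of weight more than $1$. In particular $P'$ meets $X\setminus S$. Exchanging the roles of $P$ and $P'$, we see that $P\cap X$ is also a subset of $S\cup H$ of weight more than $1$. This contradicts $\sz{S\cup H}\leq 2$. So $X\subseteq P$, and $\sz Q=\sz{Q\cap R}<1/2$.

\medskip
This proves the assertion. By \eqref{eq:X} and (P3) we have $3/2<\sz P\leq 2$. Thus $\delta\leq d(u)\leq 13/4$, and $Q$ is non-empty because $d(u)>2$.

Choose $q\in Q$ and put $U=N(q)\cap(Q\cup C^*)$. The sets $N(q)\cap P$ and $N(u)\cap C^*$ are null. So almost all of $N(q)\setminus U$ lies outside $N(u)\cup C^*$, a set of weight at least $d(u)+\alpha$. Hence
\[
\sz U\geq\delta-\nu+d(u)+\alpha>2\delta-\nu+1=\tfrac32.
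\]
As $X\subseteq P\cap C$, every $w\in Q\cup C^*$ has $d(w,X)=0$. Therefore
\begin{equation}\label{eq:U}
d(w,N(q))\geq 2\delta-\nu+\sz X>\tfrac32\qquad\text{for all }w\in U.
\end{equation}

Since $d(q,Q)\geq\alpha(u)>0$, there is a vertex $q'\in Q$ lying in a piece $K$ of $N(q)$. Both $q$ and $q'$ have almost no neighbours in $P$. So $T=N(q)\cap N(q')$ has weight at least $2\delta-\nu+\sz P>2$. Almost all of $T$ lies in $K\setminus X$, and in particular $K$ is large.

For $w\in U$, the non-neighbours of $w$ outside $X$ have weight at most
\[
\nu-\sz X-\delta<\delta-\tfrac32\leq\tfrac74<\sz T.
\]
So $d(w,K)>0$, and by (P1) the vertex $w$ lies in no piece of $N(q)$ other than $K$. Thus almost all of $U$ lies in $K$. Now \eqref{eq:U} and (P3) give $\sz U\leq 1$, a contradiction.
\end{proof}

\begin{claim}\label{cl:one}
$N$ has exactly one piece.
\end{claim}

\begin{proof}
Suppose not, and let $K_0$ be a piece of least weight $b$. Then $1-\rho\leq\alpha\leq b\leq\Delta/2$, and $d(w)\leq\rho+b$ for all $w\in K_0$. Let $u$ have maximum degree among the vertices in the other pieces. Summing the degrees over $R$, the other pieces and $K_0$, we get
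\begin{equation}\label{eq:three}
\sigma\leq\rho\Delta+(\Delta-b)d(u)+b(\rho+b).
\end{equation}

\medskip
\noindent{\bf Case 1.} $d(u)\leq 2$. As $\nu=\Delta+\rho$, inequality \eqref{eq:three} gives
\[
\left(\nu+\tfrac12\right)^2-2\sigma\geq D:=\Delta^2-3\Delta+\left(\rho+\tfrac12\right)^2+2b(2-\rho-b).
\]
If $b\leq 1$, then $b(2-\rho-b)=1-\rho+(1-b)(b+\rho-1)\geq 1-\rho$. By Claim~\ref{cl:Delta},
\[
D\geq(\Delta-1)(\Delta-2)+\left(\rho-\tfrac12\right)^2>0.
\]
If $b>1$, then $\Delta\geq 2b$ gives $\Delta^2-3\Delta\geq 4b^2-6b$, and so
\[
D\geq\left(\rho+\tfrac12-b\right)^2+b(b-1)>0.
\]
Either way we contradict \eqref{eq:sigma}.

\medskip
\noindent{\bf Case 2.} $d(u)>2$ and $\nu>\nu_0$. By Claim~\ref{cl:key} we have $\rho+1>2$, and $d(w)\leq\rho+1$ for almost all $w\in N$. So
\[
\sigma\leq\Delta(2\rho+1)=\tfrac12\left(\nu+\tfrac12\right)^2-2\left(\Delta-\tfrac\nu2-\tfrac14\right)^2.
\]
As $\Delta>(\nu+1)/2$, this contradicts \eqref{eq:sigma}.

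\medskip
\noindent{\bf Case 3.} $d(u)>2$ and $\nu\leq\nu_0$. Write $\nu=3-t$, $\Delta=2+y$ and $d(u)=2+z$. Then
\[
t>\tfrac1{16},\qquad 0<z\leq y,\qquad\rho=1-t-y,\qquad\alpha(u)=z+t.
\]
There are a number $x\in[z+t,1+z]$ and a set $J\subseteq N(u)$ such that $\sz J\geq x$ and $d(w,N(u))\leq x$ for all $w\in J$. Indeed, if $N(u)$ has several pieces, let $J$ be one of least weight and let $x=\sz J$. If it has only one, that piece is large, and we take $J=I$ and $x=s$ in (P2).

By \eqref{eq:codeg}, every $w\in J$ satisfies
\[
d(w)\leq\nu-d(u)+x=d(u)-(1+t+2z-x).
\]
The set $J\cap K_0$ is null, so almost every vertex of $J$ was counted in \eqref{eq:three} with degree at least $d(u)$. We may therefore subtract $x(1+t+2z-x)$ from the right side of \eqref{eq:three}. On the given interval this quantity is at least $(z+t)(1+z)$. Hence
\[
\sigma-2\nu\leq E(b):=\rho y+(\Delta-b)z-b(2-\rho-b)-(z+t)(1+z).
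\]
The function $E$ is convex in $b$. At the two ends of the range of $b$ we have
\begin{align*}
E(1-\rho)&=z-z^2-y^2-ty-2tz-2t\leq z-2z^2-2t\leq\tfrac18-2t<0,\\
E(\Delta/2)&=\tfrac12y-\tfrac54y^2+\tfrac12yz-z^2-\tfrac32ty-tz-2t\leq\tfrac12y-\tfrac34y^2-2t\leq\tfrac1{12}-2t<0.
\end{align*}
So $\sigma<2\nu$, contrary to \eqref{eq:sigma}.
\end{proof}

Let $S\cup H\cup I$ be the unique piece of $N$. It is large by Claim~\ref{cl:Delta}.

\begin{claim}\label{cl:structure}
We have $\sz S=1$, $\sz H=0$, $\sz I>6/5$ and $\alpha>1/4$. All but $o(k^2)$ pairs between $S$ and $I$ are edges.
\end{claim}

\begin{proof}
Let $s=\sz S$. The vertices of $I$ have $d(w)\leq\rho+s$, and $\rho+s<\Delta$ because $\Delta-\rho=2\Delta-\nu>1$. By (P2),
\begin{align*}
\sigma&\leq\nu\Delta-(\Delta-2+s)(\Delta-\rho-s)\\
&=\tfrac12\left(\nu+\tfrac12\right)^2-2\left(\Delta-\tfrac\nu2-\tfrac34\right)^2-(1-s)(s+\rho-1).
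\end{align*}
Here $s\leq 1$ and $s+\rho\geq\delta\geq 1$. By \eqref{eq:sigma}, equality holds throughout and $\nu\geq\nu_0$. Thus
\[
\Delta=\tfrac\nu2+\tfrac34,\qquad\sz I=\Delta-2+s,\qquad\sz H=2-2s,\qquad(1-s)(s+\rho-1)=0.
\]
Moreover, $d(w)=\rho+s$ for almost all $w\in I$, and $d(w)=\Delta$ for almost all $w\notin I$.

Suppose that $s<1$. Then $\delta=1$, so $\nu=\nu_0$ and $2<\Delta<3$. As $H$ is not null, there is a vertex $u\in H$ with $d(u)=\Delta$. By (P2) we have $d(u,I)=0$. So almost every $w\in N(u)$ has $d(w)=\Delta$, and hence $d(w,N(u))\geq 2\Delta-\nu=3/2$. By (P1) and (P2), every piece of $N(u)$ then has weight in $[3/2,2]$. Such weights cannot add up to a number in $(2,3)$.

So $s=1$, $\sz H=0$ and $\sz I=\nu/2-1/4\geq(1+\sqrt2)/2>6/5$. The number $\alpha=\delta-\nu/2+3/4$ equals $1$ if $\nu>\nu_0$, and $1-\sqrt2/2>1/4$ if $\nu=\nu_0$. Finally, almost every $w\in I$ has $d(w,S)\geq d(w)-\rho=1$.
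\end{proof}

It remains to pass to the exact structure. By Claim~\ref{cl:structure} there are sets $S'\subseteq S$ and $I'\subseteq I$, together covering almost all of $N$, such that each vertex of either set is adjacent to almost all of the other. Put
\[
X=\{w\in N:|N(w)\cap I|\geq k/100\},\qquad Y=N\setminus X.
\]
Then $S'\subseteq X$, and $I'\subseteq Y$ by (P2). So $|X|=k+o(k)$, and the following hold.
\begin{itemize}
\item[(a)] Every vertex of $X$ has at least $k/200$ neighbours in $I'$.
\item[(b)] Every vertex of $Y$ has at most $k/50$ neighbours in $Y$. Since $\alpha>1/4$, it has at least $k/5$ neighbours in $S'$.
\item[(c)] Every two vertices of $S'$ have at least $6k/5$ common neighbours in $Y$.
\end{itemize}

\begin{claim}\label{cl:exact}
We have $|X|=k-j$ for some $j\geq 1$, and $G[Y]$ contains no linear forest with $2j$ edges.
\end{claim}

\begin{proof}
Let $j=\max\{0,k-|X|\}=o(k)$, and choose $X'\subseteq X$ of size $k-j$. If the claim fails, then $G[Y]$ has a linear forest with $2j$ edges, which is empty when $j=0$. By (b), extend each of its paths at both ends by new vertices of $S'\cap X'$. By (a) and (b), extend each vertex of $X'\setminus S'$ in both directions, first by a new vertex of $I'$ and then by a new vertex of $S'\cap X'$. These choices can be made greedily, as $X\setminus X'$ is null and only $o(k)$ vertices are used. Regard the unused vertices of $S'\cap X'$ as one-vertex paths. By (c), Lemma~\ref{lem:close} applies to $X'$ and $Y$, and gives a $W_{2k+1}$.
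\end{proof}

Put $B=Y$ and $A=V(G)\setminus Y$, and let $M$ count the non-adjacent pairs in $A\times B$. Every degree in $G$ is at most $|N|=|B|+k-j$. Summing over $A$ gives $2e(A)\leq(k-j)|A|+M$, which is \eqref{eq:tau} with $\tau=j-1$. Also $|B|\geq 6k/5$, so Lemma~\ref{lem:count} applies.

If $j=1$, then $e(B)\leq 1$ by Claim~\ref{cl:exact}. So $G\in\mathcal K_n^k$, a contradiction. If $j\geq 2$, then $G[B]$ has no matching of size $2j$, so it has a vertex cover of size at most $4j$. By (b) and $|A|\geq|X|=k-o(k)$,
\[
2e(B)\leq\frac{8jk}{50}\leq\frac{8(j-1)k}{25}<(j-1)|A|,
\]
contrary to Lemma~\ref{lem:count}. This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.\hfill$\square$

\end{document}
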